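# THE SOURCE SIZE DEPENDENCE ON THE HADRON MASS: AN OPTIMAL BOUND FROM FOUR-MOMENTUM CONSERVATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radii obtained from Bose-Einstein and Fermi-Dirac correlations in Z⁰ decays have been described by the estimate $r\simeq\sqrt{\hbar\Delta t/m}$. We replace this estimate by a relativistic inequality for the correlation function itself. The hadrons are taken to come from independent emitters on a rapidity plateau, each with its mass in a window of width $W$ with probability $\alpha$. For pairs of equal transverse momentum we find the largest possible correlation at every $Q$. If $\alpha=1$ and the recoil is heavy, the enhancement cannot exceed 1/4 once $Q^2\ge 2m_TW$. A Goldhaber radius with $\lambda=1$ then obeys $r^2\ge\ln2/(m_TW)$. The radius defined by the curvature at $Q=0$ obeys $R_L^2\ge\pi^2/(8m_TW)$, and this constant is the best possible. Finite recoil masses are treated exactly. We also bound the one-dimensional correlation function and the spin composition of $\Lambda\Lambda$ pairs, and compare the bounds with the LEP values.

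## 1 Introduction

The Bose-Einstein Correlations (BEC) of identical bosons are commonly fitted by the Goldhaber form $C(Q)=1+\lambda e^{-r^2Q^2}$, with $Q^2=-(p-p')^2$. Alexander and Cohen [1] collected the LEP radii, including the $\Lambda\Lambda$ radius obtained through the Pauli principle, and found $r_{\pi\pi}>r_{KK}>r_{\Lambda\Lambda}$. Following their work with Levin [2], they described this trend by

$$r(m)=c\sqrt{\hbar\Delta t/m}\simeq 0.243\ {\rm fm}/\sqrt{m({\rm GeV})},\qquad \Delta t=10^{-24}\ {\rm s}.\tag{1}$$

The formula was later extended to the longitudinal radius as a function of the transverse mass $m_T$, and $\Delta t$ was interpreted as an emission time [3].

Equation (1) follows from treating $pr\gtrsim\hbar$ and $(p^2/m)\Delta t\gtrsim\hbar$ as equalities. As inequalities, both limit $p$ from below, and together they do not constrain $r$. The argument is also non-relativistic, and it identifies the distance between two hadrons with the inverse width of a correlation peak. Its connection with the measured radii has accordingly been questioned [4].

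Other descriptions of the mass dependence start from a chosen emission function. They invoke longitudinal flow [5], a proportionality between momentum and production point [6,7], or kinematics [8]. Quantum localisation has recently been added to transport sources by means of Gaussian wave packets [9]. The general bounds known to us, such as $1\le C\le2$ for a chaotic source [10], do not limit the width of the peak. They could not do so without further input, since hadrons that all occupy one state give $r=0$.

Here the further input is the mass uncertainty of the emitter. If this is small, the system recoiling against a hadron records the hadron's momentum, and the record suppresses the exchange term. The loss of interference through which-way information is a known principle [11], as is the effect of finite widths on BEC [12]. We turn these ideas into an optimal bound which does not depend on the shape of the source, its flow or its phases. From now on $\hbar=c=1$.

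## 2 Bounds on the source size r

### 2.1 The emitters and their recoil

An emitter, for example a cluster or a resonance, produces a hadron of four-momentum $p$ and a *recoil*, by which we mean all its other products. Let $\xi$ stand for a complete set of labels of the recoil, including its total four-momentum $P$, together with a label for the initial state of the emitter. By four-momentum conservation the emitter mass is $M=\sqrt{(p+P)^2}$.

Let $w(p,\xi)$ be the joint density of $p$ and $\xi$. The spectrum is $n(p)=dN/dy\,d^2p_T=\int d\xi\,w(p,\xi)$, where $y$ and $\mathbf p_T$ refer to the event axis. We make three assumptions.

**(A) Independent momenta.** The two hadrons come from different emitters, with an amplitude $B$ that satisfies
$$|B(p,\xi;p',\xi')|^2=w(p,\xi)\,w(p',\xi').$$
The phase of $B$ is arbitrary and may depend on further random variables, such as the emission points. Only the two observed hadrons are symmetrised, and final state interactions are neglected or corrected for.

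**(B) Rapidity plateau.** The density $w$ is invariant under boosts along the axis.

**(C) Mass window.** To each $\xi$ belongs an open interval $I_\xi$ of length $W$. At the $\mathbf p_T$ considered, at least a fraction $\alpha>0$ of the hadrons have $M\in I_\xi$. The transverse mass of the recoil is at least $M_X>0$.

Assumption (A) contains the usual chaotic source. It also allows correlated emission points [13], and hence $C<1$, as observed by L3 [7]. In (C) the position of the window depends on $\xi$. Thus $W$ measures the mass uncertainty of a single emitter, while the ensemble may contain any masses and any energy release. We associate with it the time $\Delta t=1/W$.

Write $n=n(p)$ and $n'=n(p')$, and let brackets denote the average over the additional random variables. The pair density for a symmetric or antisymmetric momentum state is

$$\tfrac12\int d\xi\,d\xi'\,\big\langle|B(p,\xi;p',\xi')\pm B(p',\xi;p,\xi')|^2\big\rangle=nn'(1\pm x).\tag{2}$$

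For spinless bosons $C=1+x$. Replacing the integrand of the exchange term by its modulus gives

$$|x|\le\beta^2,\qquad \beta(p,p')=\frac{1}{\sqrt{nn'}}\int d\xi\,\sqrt{w(p,\xi)\,w(p',\xi)}\ \le 1.\tag{3}$$

It remains to bound the overlap $\beta$.

### 2.2 The $r_{\pi\pi}$ and $r_{KK}$

Consider two hadrons with the same $\mathbf p_T$ and a rapidity gap $\Delta>0$, so that $Q=2m_T\sinh(\Delta/2)$. We first count how many equally spaced rapidities are compatible with one recoil, and then convert this number into a bound on $\beta$.

**The number of compatible rapidities.** Let the recoil have rapidity $Y$, transverse momentum $\mathbf P_T$ and transverse mass $\mu\ge M_X$. With $u=y-Y$,

$$M(u)^2=m_T^2+\mu^2+2m_T\mu\cosh u-(\mathbf p_T+\mathbf P_T)^2 .$$

We compare this with

$$h(u)=\sqrt{m_T^2+M_X^2+2m_TM_X\cosh u}-M_X,\tag{4}$$

which tends to $m_T\cosh u$ in the heavy-recoil limit $M_X\to\infty$. Both functions are even. For $u\ge0$ we have $M'=m_T\mu\sinh u/M$, and dropping the last term of $M^2$ gives

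$$M'(u)\ \ge\ \frac{\sinh u}{\sqrt{m_T^{-2}+\mu^{-2}+2\cosh u/(m_T\mu)}}\ \ge\ h'(u).\tag{5}$$

The function $h$ is strictly convex. Indeed, for $H=\sqrt{a+b\cosh u}$ with $a,b>0$ one has $4H^3H''=b(2a\cosh u+b\cosh^2u+b)>0$.

Define

$$W_K(\Delta)=h\big((K-1)\Delta/2\big)-\begin{cases}h(0),&K\ \text{odd},\\ h(\Delta/2),&K\ \text{even}.\end{cases}\tag{6}$$

By convexity $0=W_1=W_2<W_3<W_4<\dots$, and $W_K\to\infty$. Let $N=N(\Delta)\ge2$ be the largest $K$ with $W_K<W$.

*For fixed $\xi$, at most $N$ points of any lattice $y_j=y_0+j\Delta$ have $M\in I_\xi$.*

To see this, order the numbers $|y_j-Y|$ as $d_1\le d_2\le\dots$. Then $d_{i+2}=d_i+\Delta$ and $d_2\ge\Delta/2$. Since $M$ increases with $|u|$, the points in the window form a consecutive set $d_i,\dots,d_{i+K-1}$. If $K=2k+1$, Eq. (5) and convexity give

$$W>h(d_i+k\Delta)-h(d_i)\ge h(k\Delta)-h(0)=W_K .$$

If $K=2k$, we omit the first point and use $d_{i+1}\ge\Delta/2$:

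$$W>h\big(d_{i+1}+(k-1)\Delta\big)-h(d_{i+1})\ge W_K .$$

In both cases $K\le N$.

**An inequality for sequences.** Choose $0<\theta<\pi/(N+1)$ and put

$$s_k=\cos\Big[\Big(k-\frac{N+1}{2}\Big)\theta\Big]\quad(k=0,\dots,N+1),\qquad t=\frac{s_{N+1}}{s_N}\in(0,1).$$

For any square-summable $f_j\ge0$ and any set $S$ of at most $N$ integers,

$$\sum_jf_jf_{j+1}\ \le\ \cos\theta\sum_{j\in S}f_j^2+\frac{t+t^{-1}}2\sum_{j\notin S}f_j^2 .\tag{7}$$

For the proof, note that the ratios $q_k=s_{k+1}/s_k$ decrease from $q_0=1/t$ to $q_N=t$. Let $k(j)$ be the number of elements of $S$ not exceeding $j$, and sum the inequalities

$$2f_jf_{j+1}\le q_{k(j)}f_j^2+f_{j+1}^2/q_{k(j)} .$$

If $j$ is the $k$-th element of $S$, the resulting coefficient of $f_j^2$ in the bound on $\sum f_jf_{j+1}$ is $(s_{k+1}+s_{k-1})/2s_k=\cos\theta$. Otherwise it is $(q_k+1/q_k)/2\le(t+1/t)/2$. This proves Eq. (7).

Equality holds when $S=\{1,\dots,N\}$, $f_j=s_j$ on $S$, and $f_j$ falls by a factor $t$ per step on both sides of $S$. For sequences supported on $S$, the limit $\theta\to\pi/(N+1)$ gives the classical inequality of Fejér, Boas and Kac [14].

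**The bound on the correlation function.** Define

$$G_N(\alpha)=\inf_\theta\Big[\alpha\cos\theta+(1-\alpha)\frac{t+t^{-1}}2\Big].\tag{8}$$

This is non-increasing in $\alpha$, and $G_N(1)=\cos[\pi/(N+1)]$. For $N=2$ one has $\cos\theta=(1+t)/2$, the minimum lies at $t=\sqrt{1-\alpha}$, and

$$G_2(\alpha)=\alpha/2+\sqrt{1-\alpha}.$$

Apply Eq. (7) to $f_j=\sqrt{w(y_0+j\Delta,\xi)}$, with $S$ the set of points in the window. Integration over $0\le y_0<\Delta$ and over $\xi$ gives

$$\int dy\,\sqrt{n(y)n(y+\Delta)}\;\beta(y,y+\Delta)\ \le\ G_N(\alpha)\int dy\,n(y).\tag{9}$$

Assumption (B) has not been used so far, so Eq. (9) holds for any integrable rapidity spectrum. On a plateau we cut $w$ off at $|y|=L$. The two sides become $(2L-\Delta)n\beta$ and $2LnG_N$. Letting $L\to\infty$ and using Eq. (3), we obtain the main result:

$$\boxed{\ |C(Q)-1|\ \le\ G_{N(\Delta)}(\alpha)^2\quad\text{for every }Q>0 .\ }\tag{10}$$

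**The bound is attained at every $Q$ and $\alpha$.** Let $M_X>|\mathbf p_T|$. Take a recoil with $\mu=M_X$, $\mathbf P_T=-\mathbf p_T$ and uniformly distributed $Y$, so that $M=h(u)+M_X$. Choose $B=f(y-Y)f(y'-Y')$ with $f\ge0$. Then $x=\beta^2$ and

$$\beta=\int f(u)f(u+\Delta)\,du\Big/\int f^2du .$$

In the equality case of Eq. (7), the share of $\sum f_j^2$ carried by $S$ varies continuously from 0 at $\theta\to0$ to 1 at $\theta=\pi/(N+1)$. Choose $\theta$ so that this share is $\alpha$. Let $f$ consist of narrow bumps of one shape, with heights $f_j$, centred at $u=[j-(N+1)/2]\Delta$.

The $N$ central positions span the mass range $W_N<W$. Sufficiently narrow bumps therefore fit into one window, with room left for a small spread of transverse momenta. This source satisfies (A)–(C), and its $\beta$ equals the bracket in Eq. (8). Hence Eq. (10) holds with equality.

**The Goldhaber radius.** We have $N=2$ exactly when $W_3(\Delta)\ge W$. By Eq. (4),

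$$(m_T+M_X+W_3)^2=(m_T+M_X)^2+M_XQ^2/m_T ,$$

so this condition is $Q\ge Q_W$, where

$$Q_W^2=2m_TW\Big(1+\frac{m_T+W/2}{M_X}\Big).\tag{11}$$

Equation (10) becomes

$$|C(Q)-1|\le\big(\alpha/2+\sqrt{1-\alpha}\big)^2\qquad\text{for }Q\ge Q_W .\tag{12}$$

For $\alpha=1$ the limit is 1/4. The threshold is exact, since below $Q_W$ the value 1/2 can be reached.

If the Goldhaber form describes these pairs at the single point $Q=Q_W$, then

$$r^2\ \ge\ \frac{\ln\big[\lambda/G_2(\alpha)^2\big]}{Q_W^2}.\tag{13}$$

When $\lambda<1$ is due only to dilution by uncorrelated pairs, Eq. (13) can be applied to the undiluted sample with $\lambda=1$. For $\lambda=\alpha=1$ and a heavy recoil,

$$r^2\ \ge\ \frac{\ln2}{m_TW},\qquad\text{that is,}\qquad r\ \ge\ 0.83\,\sqrt{\Delta t/m_T}.\tag{14}$$

No expansion in the hadron velocity has been made, so the power $m_T^{-1/2}$ holds for pions as well as for heavy hadrons.

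Line shapes with tails change only the constant. We give two examples, both for $\lambda=1$ and a heavy recoil.

- For a Breit-Wigner shape of width $\Gamma$, the window $W=\Gamma\tan(3\pi/8)$ has $\alpha=3/4$ and $G_2=7/8$. Hence $r^2\ge0.055/(m_T\Gamma)$.
- For any shape with standard deviation $\sigma$, Chebyshev's inequality gives $\alpha\ge8/9$ for $W=6\sigma$, so $G_2\le7/9$. Hence $r^2\ge0.041/(m_T\sigma)$.

**The radius at $Q=0$.** Define $R_L^2=\liminf_{Q\to0}(2-C)/Q^2$, which equals $r^2$ for a Gaussian peak with $\lambda=1$. Define $y_W$ by $h(y_W)-h(0)=W$, or equivalently $Q_W=2m_T\sinh(y_W/2)$.

As $\Delta\to0$, the relations $W_N<W\le W_{N+1}$ give $N\Delta\to2y_W$. In Eq. (8) put $\theta=2\phi/N$ with fixed $0<\phi<\pi/2$. Then $t=1-\theta\tan\phi+O(\theta^2)$, and

$$G_N\le1-\tfrac12\theta^2\big[\alpha-(1-\alpha)\tan^2\phi\big]+O(\theta^3).$$

Since $Q/\Delta\to m_T$, Eq. (10) yields

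$$R_L^2\ \ge\ \frac{1}{m_T^2y_W^2}\ \sup_\phi\ \phi^2\big[\alpha-(1-\alpha)\tan^2\phi\big].\tag{15}$$

For $\alpha=1$, using $m_Ty_W\le Q_W$,

$$R_L\ \ge\ \frac{\pi}{2m_Ty_W}\ \ge\ \frac{\pi}{2Q_W}\ \xrightarrow[M_X\to\infty]{}\ \frac{\pi}{\sqrt{8m_TW}}=1.11\sqrt{\Delta t/m_T}.\tag{16}$$

The first inequality is an equality for the source constructed above with $f(u)=\cos(\pi u/2y_W)$ on $|u|<y_W$ and $f=0$ elsewhere. The second becomes an equality as $y_W\to0$. The constant $\pi/\sqrt8$ is therefore the best possible.

Equation (16) has the larger constant, but a faint distant halo could satisfy it without narrowing the visible peak. Equations (12)–(14) constrain the visible peak itself.

### 2.3 The one-dimensional correlation function

One-dimensional analyses also include pairs with different transverse momenta. Suppose that (C) holds with $\alpha=1$ at every $\mathbf p_T$. By Eq. (5), $h'$ increases with $m_T$, so in this subsection we may use the function $h$ with $m_T=m$ for all hadrons. The quantity $W_4(\Delta)$ increases with $\Delta$. Define $\Delta_W$ by $W_4(\Delta_W)=W$.

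Fix $\mathbf p_T$, $\mathbf p'_T$ and a gap $\Delta\ge\Delta_W$. Let $a$ be the overlap $\beta$ when the hadron with $\mathbf p_T$ has the lower rapidity, and $b$ the overlap for the opposite ordering. Assign $\mathbf p_T$ to the even points of the lattice and $\mathbf p_T'$ to the odd points.

No four consecutive points can lie in the window. Among four such points, the first and third share a transverse momentum, and so do the second and fourth. The midpoints of these two pairs differ by $\Delta$, so one of them lies at a distance $v\ge\Delta/2$ from $Y$. By Eq. (5) and convexity, the two masses of that pair differ by at least

$$h(v+\Delta)-h(v-\Delta)\ \ge\ h(3\Delta/2)-h(\Delta/2)\ \ge\ W .$$

The numbers $f_j=\sqrt{w/n}$ at the lattice points are therefore non-zero only in runs of at most three. On each run,

$$a f_1f_2+bf_2f_3\le f_2\sqrt{a^2+b^2}\sqrt{f_1^2+f_3^2}\le\tfrac12\sqrt{a^2+b^2}\,(f_1^2+f_2^2+f_3^2),$$

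and the same holds with $a$ and $b$ interchanged. Give the weight $a$ to each bond starting at an even point and $b$ to each bond starting at an odd point. Cut off at $|y|=L$, sum over the runs, and integrate over $0\le y_0<2\Delta$ and over $\xi$. The result is

$$(2L-\Delta)(a^2+b^2)\le2L\sqrt{a^2+b^2},$$

and $L\to\infty$ gives $a^2+b^2\le1$.

The two orderings have the same $Q$ and the same weight $nn'$ in the reference sample. By Eq. (3), their mean $|x|$ is at most 1/2. For all other pairs $|x|\le1$. The one-dimensional function thus obeys

$$|C(Q)-1|\le\tfrac12\big[1+F(Q)\big],\tag{17}$$

where $F(Q)$ is the fraction of reference pairs at that $Q$ with a rapidity gap below $\Delta_W$. This fraction is fixed by the single-particle spectrum.

For a sample with $|\mathbf p_T|\le p_0$, put $m_0^2=m^2+p_0^2$. Every pair has $Q^2\le4p_0^2+2m_0^2(\cosh\Delta-1)$, so $F$ vanishes for

$$Q^2\ge Q_1^2=4p_0^2+2m_0^2(\cosh\Delta_W-1).$$

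A one-dimensional Goldhaber radius therefore satisfies $r^2\ge\ln(2\lambda)/Q_1^2$. For a heavy recoil, $W_4=4m\sinh^2(\Delta/2)\cosh(\Delta/2)\ge2m(\cosh\Delta-1)$. With $\lambda=1$ we find

$$r^2\ \ge\ \frac{\ln2}{4p_0^2+m_0^2W/m}.\tag{18}$$

This reduces to Eq. (14) as $p_0\to0$, and it does not assume a spherical source.

### 2.4 The $r_{\Lambda\Lambda}$

For hyperons one measures the fraction $\varepsilon(Q)$ of pairs with total spin $S=1$ [15]. We return to pairs of equal $\mathbf p_T$.

Suppose first that the $\Lambda$'s are unpolarised and that the amplitude does not depend on spin. By Eq. (2), the triplet and singlet rates are proportional to $3(1-x)$ and $1+x$, as in the model of independent sources [16]. Hence $\varepsilon=3(1-x)/(4-2x)$, which decreases with $x$. Equation (10) gives the optimal bound

$$\varepsilon(Q)\ \ge\ \frac{3\,(1-G_N^2)}{4-2G_N^2}.\tag{19}$$

In particular, for $\alpha=1$,

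$$\varepsilon(Q)\ge 9/14\qquad\text{for }Q\ge Q_W .\tag{20}$$

The radius of Ref. [1] is defined by the form $\varepsilon=0.75\,(1-e^{-r^2Q^2})$. If this form holds at $Q_W$, then

$$r_{\Lambda\Lambda}^2\ \ge\ \frac{\ln7}{Q_W^2}.\tag{21}$$

For a heavy recoil this reads $r_{\Lambda\Lambda}\ge0.98\sqrt{\Delta t/m_T}$, so Eq. (1) is recovered almost exactly as a lower bound.

A similar bound holds for a spin-dependent amplitude. Let $B$ be a vector in the space of the two spins, with $\|B\|^2=w(p,\xi)w(p',\xi')$. Assume only that the direct terms have the statistical triplet and singlet weights 3/4 and 1/4. The rates are then proportional to $3/4-x_1$ and $1/4-x_0$, where $x_1$ and $x_0$ are the exchange terms projected on the two spin states.

The two projections are orthogonal, so the Schwarz inequality gives $|x_1|+|x_0|\le\beta^2$. For $\alpha=1$ and $Q\ge Q_W$ we have $\beta^2\le1/4$. It follows that $2x_1-3x_0\le3/4$, which is equivalent to $\varepsilon\ge3/5$. Equation (21) then holds with $\ln5$ in place of $\ln7$.

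## 3 Comparison between r(m), the data and the models

Table 1 evaluates Eqs. (13) and (21) for $\alpha=\lambda=1$ and $m_T=m$, with two choices of $M_X$. One is the heavy recoil. The other is $M_X=m$, which is always allowed for a neutral emitter without strangeness or baryon number, because its recoil must balance the quantum numbers of the $\pi^\pm$, $K^\pm$ or $\Lambda$. In that case $Q_W^2=4mW+W^2$.

The published radii are averages over direction and $p_T$. The table assumes that the fitted forms also describe longitudinal pairs of small $p_T$ on a plateau, so it is an illustration rather than a fit.

**Table 1.** The LEP radii quoted in Ref. [1] (for kaons, the DELPHI value) and the bounds. Equation (1) and the lower limits $r_{\min}$ use $\Delta t=10^{-24}$ s, or $W=0.658$ GeV. The last two columns give the smallest $W$ allowed by the central value of $r$.

| Pair | $r$ (fm) | Eq. (1) (fm) | $r_{\min}$ (fm), heavy recoil | $r_{\min}$ (fm), $M_X=m$ | $W_{\min}$ (GeV), heavy recoil | $W_{\min}$ (GeV), $M_X=m$ |
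|---|---|---|---|---|---|---|
| $\pi^\pm\pi^\pm$ | $0.78\pm0.16$ | 0.65 | 0.54 | 0.26 | 0.32 | 0.13 |
| $K^\pm K^\pm$ | $0.48\pm0.08$ | 0.35 | 0.29 | 0.18 | 0.24 | 0.11 |
| $\Lambda\Lambda$ | $0.15^{+0.07}_{-0.04}$ | 0.23 | 0.23 | 0.15 | 1.5 | 0.66 |

The meson radii lie above their limits, while the $\Lambda\Lambda$ radius lies at the limit for $M_X=m$. The hyperons thus give the strongest constraint on the emitters. At the upper end of the error, $r_{\Lambda\Lambda}=0.22$ fm, the two values of $W_{\min}$ fall to 0.70 and 0.33 GeV. We have used only the spin-composition radius, since baryon radii obtained from pair depletion are sensitive to dynamical correlations [17].

The bound also bears on the $\tau$-model. There the correlation depends on $Q^2/2m_T$, because the production point is taken to be proportional to the momentum [7]. For a heavy recoil, $Q^2/2m_T$ is exactly the mass difference $W_3$ of Eq. (6). The same variable therefore controls the largest possible correlation without any assumption about production points.

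Under (A)–(C) a lower bound is all that can be derived. Multiply $f(u)$ by $e^{i\kappa u}$, with $\kappa$ an independent Gaussian variable of variance $s^2$ for each emitter. This leaves $w$ unchanged and multiplies $x$ by $e^{-s^2\Delta^2}$, which adds $s^2/m_T^2$ to $R_L^2$. For $\alpha=1$, every radius above the first limit in Eq. (16) is thus realised by some source. Neither the equality in Eq. (1) nor the ordering of the measured radii follows from these assumptions. The constant moment of inertia noted in Ref. [1] becomes a minimum, $m_Tr^2\ge\Delta t\,\ln2$ for a heavy recoil.

A finite plateau is covered by Eq. (9). For a Gaussian rapidity spectrum of width $\sigma_y$, the mean of $\sqrt{|C-1|}$, weighted by $\sqrt{nn'}$, is at most $G_N\,e^{\Delta^2/8\sigma_y^2}$. Dynamical correlations between the momenta of the two hadrons, such as those of string fragmentation, lie outside assumption (A). So do uncorrected final state interactions.

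## 4 Conclusion and summary

For independent emitters on a rapidity plateau, four-momentum conservation limits the width of the Bose-Einstein peak and of the Fermi-Dirac dip. For pairs of equal transverse momentum, Eq. (10) gives the exact maximum of the correlation at every $Q$, in terms of the emitter's mass window and the recoil mass. For a heavy recoil it turns the estimate $r\simeq\sqrt{\hbar\Delta t/m}$ into a lower bound on the measured radius, valid at all velocities and with the optimal constant $\pi/\sqrt8$ for the radius at $Q=0$. Equation (11) gives the exact correction for a finite recoil mass, and Eqs. (17) and (20) cover the one-dimensional correlation function and the $\Lambda\Lambda$ spin composition.

The most direct application would be a measurement of $C$ or $\varepsilon$ against the rapidity gap at fixed $\mathbf p_T$. Through Eqs. (12) and (19), it would give a lower limit on the mass uncertainty of the emitters without fitting any source shape.
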